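\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{constr}[thm]{Construction}

\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Ret}{\mathsf{Ret}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\kt}{\mathsf{t}}
\newcommand{\con}[1]{\mathbf{#1}}

\title{Finitary Higher Inductive Types Are\\ the Computable Homotopy Types}
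\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which spaces can be defined as finitary higher inductive types (HITs). Our signatures have finitely many sorts and constructors and no parameters. The sorts may depend on each other, the constructors may have any dimension, and no truncation is assumed. We prove that a space is defined by such a signature if and only if it has the homotopy type of a computably enumerable simplicial complex. We also show that every such HIT can be constructed from non-recursive HITs and a single groupoid quotient.

For a connected HIT with a finite 2-skeleton we prove more: it is the groupoid quotient of a finitely presented group with finitely many cells attached. This gives a Kan--Thurston theorem for finitely presented groups, with necessary and sufficient hypotheses. As an application, we characterize the sequences of abelian groups that occur as the integral homology of a finitely presented group.
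\end{abstract}

\section{Introduction}

Homotopy type theory describes spaces by generators \cite{hott}. A \emph{higher inductive type} (HIT) is specified by constructors for its points, its paths, and its higher paths, and it is freely generated by them. Here are two examples.
\[
\begin{array}[t]{l}
\texttt{Inductive } S^2 :=\\
\mid \con{base} : S^2\\
\mid \con{surf} : \con{refl}_{\con{base}} = \con{refl}_{\con{base}}
\end{array}
\qquad
\begin{array}[t]{l}
\texttt{Inductive } Y :=\\
\mid \con{base} : Y\\
\mid \con{surf} : \con{refl}_{\con{base}} = \con{refl}_{\con{base}}\\
\mid \con{trunc} : \prod (x,y : Y)(p,q : x=y)\\
\qquad\qquad (r,s : p=q)(u,v : r=s),\ u=v
\end{array}
\]
The first is a finite cell complex. The second is the infinite-dimensional space $\mathbb{C}P^\infty$. The difference comes from the last constructor, which is \emph{recursive}: its arguments are taken from the type being defined. Both specifications are \emph{finitary}, because each constructor takes finitely many points and paths as arguments.

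Veltri and Van der Weide constructed finitary 1-truncated HITs from the \emph{groupoid quotient}, which turns a groupoid into a 1-type \cite{VW}. This describes their HITs completely in terms of groupoids. They left the untruncated case open, and they expected that extending their method would require an $\infty$-dimensional version of the groupoid quotient. Two questions arise. Which spaces are finitary HITs when no truncation is imposed? And what is needed to construct them?

The goal of this paper is to answer both questions for finite signatures without parameters, interpreted in spaces. Call a space \emph{computable} if it has the homotopy type of a simplicial complex whose simplices can be listed by an algorithm. We show that the finitary HITs are exactly the computable spaces. We also show that the ordinary groupoid quotient, used once, accounts for all of their recursion. Every finitary HIT is obtained from finite complexes by finite limits, finite colimits, and one groupoid quotient. The construction does not use the natural numbers type, W-types, or sequential colimits.

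For a connected HIT with a finite 2-skeleton, the groupoid can be taken to be a \emph{finitely presented group}, and it only remains to attach finitely many cells of dimensions 2 and 3. This applies to $\mathbb{C}P^\infty$, to all spaces $K(\ZZ,n)$, and to the classifying spaces $BO$ and $BU$.

Our contributions are the following.
\begin{itemize}
\item A proof that every finitary HIT is computable (Theorem~\ref{thm:upper}).
\item The converse, with a normal form whose only recursive constructor is a 1-truncation (Theorem~\ref{thm:main}). This is the first main result.
\item A characterization of the spaces obtained from finitely presented groups by attaching finitely many cells, or equivalently by a finite plus construction (Theorem~\ref{thm:fp}). This is the second main result.
\item A characterization of the integral homology of finitely presented groups (Corollary~\ref{cor:homology}).
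\end{itemize}

\paragraph{Related work.}
Schemes for finitary HITs were given by Dybjer and Moeneclaey \cite{DM} and by Veltri and Van der Weide \cite{VW}. Kaposi and Kov\'acs allow dependent sorts and constructors of all dimensions \cite{KK}. Our signatures add one constructor at a time to a category of algebras, as in the semantics of Lumsdaine and Shulman \cite{LS}. Van Doorn, Kraus, and Rijke reduced truncations to non-recursive HITs by means of sequential colimits \cite{vD,Kraus,Rijke}. These reductions do not say which spaces can be specified.

The models for our first theorem are Higman's embedding theorem \cite{Hig61} and the theorem of Bergstra and Tucker that the semicomputable algebras are those with a finite equational specification using auxiliary sorts and operations \cite{BT}. We use the theorem of Kan and Thurston that every connected space is a plus construction on a group \cite{KT}, and Section~\ref{sec:kt} is an effective form of Maunder's proof of it \cite{Maunder}. We also use the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat} and Mal'cev's interpretation of arithmetic in the Heisenberg group \cite{Malcev}. Acyclic types were studied in homotopy type theory by Buchholtz, De Jong, and Rijke \cite{BJR}.

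Baumslag, Dyer, and Heller showed that the group in the Kan--Thurston theorem can be chosen finitely presented if the space is a finite complex \cite{BDH}. Baumslag, Dyer, and Miller found necessary conditions on the homology of a finitely presented group, and proved them sufficient for sequences with what they call untangled presentations \cite{BDM}; see also \cite{Miller}. We are not aware of an earlier proof without that hypothesis. The last step in our proof of Theorem~\ref{thm:fp} is a variant of the device in Higman's proof known as the rope trick.

\paragraph{Scope.}
The proofs are classical and have not been formalized. They concern the interpretation of HITs in spaces, and hence in every Grothendieck $\infty$-topos (Remark~\ref{rem:topos}). Unlike \cite{VW}, we do not allow arbitrary types as parameters, and we do not claim that our equivalences are derivable inside type theory.

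\paragraph{Overview.}
Section~\ref{sec:prelim} collects the results that we cite. We define signatures in Section~\ref{sec:sig}, and in Section~\ref{sec:exist} we show that their HITs exist and are computable. Section~\ref{sec:kt} resolves a computable space by a groupoid. We use this resolution to prove the first main theorem in Section~\ref{sec:elim} and the second in Section~\ref{sec:fp}. Sections~\ref{sec:examples} and~\ref{sec:homology} contain applications, and Section~\ref{sec:conclusion} concludes.

\paragraph{Notation.}
We write $\Sp$ for the $\infty$-category of spaces, and $\infty$-categories are quasi-categories \cite{HTT}. Limits and colimits of spaces are homotopy limits and colimits. We abbreviate ``computably enumerable'' to c.e. A group is \emph{recursively presented} if it has a presentation with c.e.\ sets of generators and relators. We put $[g,h]=ghg^{-1}h^{-1}$, and $p\bullet q$ is the concatenation of paths.

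\section{Preliminaries}\label{sec:prelim}

\subsection{Groupoid Quotient}
The groupoid quotient of a groupoid $G$ is the 1-truncated HIT with a point for each object, a path for each morphism, and homotopies for identities and composites \cite{VW}. Its interpretation in spaces is the classifying space $BG$. The 1-truncation $\|Y\|_1$ of a space $Y$ is thus the groupoid quotient of its fundamental groupoid. We need the following theorem of Whitehead.

\begin{prop}[{\cite[Theorem 1B.11]{Hatcher}}]\label{prop:whitehead}
Let $Y_1\leftarrow Y_0\to Y_2$ be maps of 1-types that are injective on all fundamental groups. Then the pushout is a 1-type, and the maps from $Y_1$ and $Y_2$ into it are injective on all fundamental groups.
\end{prop}

\subsection{Computable Homotopy Types}
A simplicial complex with vertices in $\NN$ is c.e.\ if its set of simplices is c.e. We identify a complex with its realization.

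\begin{defi}
A space is \textbf{computable} if it is equivalent to a c.e.\ simplicial complex.
\end{defi}

\begin{exa}\label{ex:sset}
Take a simplicial set whose simplices can be enumerated without repetition so that the face maps are computable. It defines a computable space. Indeed, forgetting the degeneracies does not change the homotopy type, and two barycentric subdivisions then give a c.e.\ simplicial complex.
\end{exa}

\begin{exa}\label{ex:telescope}
Suppose that an algorithm produces finite simplicial complexes $L_k$, together with simplicial maps from iterated barycentric subdivisions of $L_k$ to $L_{k+1}$. The colimit of this sequence is computable, since we can glue the simplicial mapping cylinders one after another.
\end{exa}

\subsection{Acyclic Maps and Groups}
A map $Y\to X$ is \emph{acyclic} if it induces an isomorphism on homology for every local coefficient system on $X$. A space is acyclic if its map to the point is, and a group $G$ is acyclic if $BG$ is. By the \emph{kernels} of a map we mean its kernels on fundamental groups at all base points.

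\begin{prop}[\cite{HH}]\label{prop:acyclic}
Let $f:Y\to X$ be acyclic.
\begin{enumerate}
\item The map $f$ is bijective on components and surjective on fundamental groups, and its kernels are perfect.
\item A map out of $Y$ that kills the kernels of $f$ factors through $f$ up to homotopy. If it is acyclic and has the same kernels, then its target is equivalent to $X$.
\item If $Y$ is connected and the kernel of $f$ is normally generated by finitely many elements, then $X$ is obtained from $Y$ by attaching finitely many 2-cells and 3-cells.
\end{enumerate}
\end{prop}

In this situation $X$ is called a \emph{plus construction} on $Y$. We use three sources of acyclic groups. The first is Higman's group
\[
J=\langle a_0,a_1,a_2,a_3\mid a_{i}^{-1}a_{i+1}a_{i}=a_{i+1}^2 \text{ for } i\in\ZZ/4\rangle .
\]
Its generators have infinite order \cite{Hig51}, and its presentation complex $Z$ is an acyclic 1-type \cite{DV}. The other two sources are the following results.

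\begin{prop}[\cite{Berrick}]\label{prop:binate}
Suppose that for each finitely generated subgroup $G'$ of $G$ there are a homomorphism $\phi:G'\to G$ and an element $u\in G$ with $g=[u,\phi(g)]$ for all $g\in G'$. Then $G$ is acyclic.
\end{prop}

\begin{prop}[\cite{Hig61,BDM}]\label{prop:embed}
Every finitely generated, recursively presented group embeds in a finitely presented acyclic group.
\end{prop}

\section{Signatures and their Algebras}\label{sec:sig}

A constructor $c:\prod(x:C),\,T(x)$ is a section of the projection $\sum_{x:C}T(x)\to C$. In a finitary specification, both $C$ and $T$ are built from the sorts by dependent sums and identity types, using earlier constructors as endpoints. In spaces these operations are finite limits. We turn this observation into a definition.

\subsection{Signatures}
Let $\Ret$ be the simplex $\Delta^2$ with the edge $\{0,2\}$ collapsed to a point. We regard $\Delta^1$ as its edge $\{1,2\}$. Extending a map $\Delta^1\to\Sp$ to $\Ret$ amounts to choosing a section of that map.

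\begin{defi}\label{def:sig}
We inductively define \textbf{signatures} $\Sigma$, together with an $\infty$-category $\Alg(\Sigma)$ of \textbf{algebras} and a finite list of functors $\Alg(\Sigma)\to\Sp$ called \textbf{sorts}. A \textbf{context} of $\Sigma$ is an object of the smallest full subcategory of $\Fun(\Alg(\Sigma),\Sp)$ that contains the sorts and is closed under finite limits.

The empty signature has no sorts, and its category of algebras is $\Delta^0$. A signature $\Sigma$ can be extended in two ways.
\begin{itemize}
\item Given a context $C$, we can \emph{add a sort} $S$ over $C$. An algebra is then a $\Sigma$-algebra $\cA$ with a map of spaces $S\to C(\cA)$. Formally, we pull back the codomain functor $\Fun(\Delta^1,\Sp)\to\Sp$ along $C$.
\item Given a natural transformation $p:C'\to C$ of contexts, we can \emph{add a constructor} with arguments $C$. An algebra is then a $\Sigma$-algebra $\cA$ with a section of $p_\cA$. Formally, we pull back $\Fun(\Ret,\Sp)\to\Fun(\Delta^1,\Sp)$ along $p$.
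\end{itemize}
In both cases the earlier sorts are kept.
\end{defi}

\begin{defi}
The \textbf{higher inductive type} for $\Sigma$ is the initial object of $\Alg(\Sigma)$. A space is a \textbf{finitary HIT} if it is equivalent to one of the sorts of the higher inductive type for some signature.
\end{defi}

\begin{exa}
Let $S$ be a sort. For a finite complex $Y$, the power $S^Y$ is a context. The \textbf{truncation constructor} for $S$ is a section of the diagonal $S\to S^{S^2}$. In type theory it reads
\[
\textstyle\prod(x,y:S)(p,q:x=y)(r,s:p=q),\ r=s .
\]
The diagonal always has a retraction. So it has a section exactly when it is an equivalence, which means that $S$ is a 1-type. Adding this constructor passes to the full subcategory of algebras in which $S$ is a 1-type.
\end{exa}

\begin{exa}
A signature in the sense of \cite{VW} whose constant types and label types are finite sets gives a signature in our sense: one distributes products over sums and splits each constructor into cases. The same holds for the signatures of \cite{KK} that mention no external types, where an equation between sorts is read as a map with a left and a right inverse.
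\end{exa}

\subsection{Non-recursive Definitions}
A constructor for a sort $S$ is \emph{non-recursive} if its arguments form a context of the signature as it was before $S$ was added. We describe such constructors by the colimits that they generate.

\begin{defi}
A functor $F:\Alg(\Sigma)\to\Sp$ is \textbf{cellular} if it is obtained from the empty functor by finitely many pushouts along maps $C\times Y\to C\times Y'$. Here $C$ is a context and $Y\subseteq Y'$ are finite complexes.
\end{defi}

\begin{prob}\label{prob:cell}
Given a cellular functor $F$, to extend $\Sigma$ by a sort $S$ and non-recursive constructors so that the algebras are the pairs $(\cA,\,F(\cA)\to S)$.
\end{prob}

\begin{constr}[for Problem~\ref{prob:cell}]\label{constr:cell}
Add a sort $S$ over the terminal context. This handles the empty functor. Suppose that $F$ has been handled, and that $F'$ is obtained from $F$ by a pushout along $C\times Y\to C\times Y'$. The attaching map gives a transformation $C\to S^Y$. An extension of $F(\cA)\to S$ to $F'(\cA)$ is the same as a section of
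\[
C\times_{S^Y}S^{Y'}\to C ,
\]
and we add this section as a constructor. \qed
\end{constr}

\begin{lem}\label{lem:cell}
If $\HH$ is the HIT for $\Sigma$, then the HIT for the signature of Construction~\ref{constr:cell} is $(\HH,F(\HH))$. If we also add the truncation constructor for $S$, then the HIT is $(\HH,\|F(\HH)\|_1)$.
\end{lem}

\begin{proof}
Let $S_0$ be $F(\HH)$ in the first case and $\|F(\HH)\|_1$ in the second. The space of morphisms from $(\HH,S_0)$ to an algebra $(\cA,S)$ is the pullback of
\[
\Map(\HH,\cA)\to\Map(F(\HH),S)\leftarrow\Map(S_0,S).
\]
The space on the left is contractible, and the map on the right is an equivalence.
\end{proof}

\section{HIT Existence and Computability}\label{sec:exist}

We now build the HIT for a signature by an algorithm. We first complete a finite description of the algebras to an $\infty$-category with finite limits, by freely adding all required simplices. The HIT is then read off from its mapping spaces. For ordinary categories this is a standard construction on sketches; see for example \cite{Makkai}.

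In this section, $Q$ stands for either the empty simplicial set or the cospan $\Lambda^2_2$.

\begin{defi}
A \textbf{sketch} is a simplicial set $\DD$ with a set of \textbf{marked cones} $\Delta^0\star Q\to\DD$. It is \textbf{finite} if $\DD$ has finitely many non-degenerate simplices. We write $\Mod(\DD)$ for the full subcategory of $\Fun(\DD,\Sp)$ on the diagrams that send marked cones to limit cones.
\end{defi}

An \emph{elementary extension} of $\DD$ is one of the following.
\begin{enumerate}
\item[(E1)] Attach $\Delta^n$ along a map $\Lambda^n_i\to\DD$ with $0<i<n$.
\item[(E2)] Attach $\Delta^0\star Q$ along a map $Q\to\DD$, and mark the new cone.
\item[(E3)] For $n\ge1$, attach $\Delta^n\star Q$ along a map $\partial\Delta^n\star Q\to\DD$ whose restriction to $\{n\}\star Q$ is marked.
\end{enumerate}

\begin{lem}\label{lem:elementary}
If $\DD'$ is an elementary extension of $\DD$, then $\Mod(\DD')\to\Mod(\DD)$ is a trivial Kan fibration.
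\end{lem}

\begin{proof}
For (E1), the map is a pullback of $\Fun(\Delta^n,\Sp)\to\Fun(\Lambda^n_i,\Sp)$. For (E2), it is a pullback of the restriction from limit cones to their underlying diagrams. Both are trivial fibrations \cite[2.3.2.5 and 4.3.2.15]{HTT}.

For (E3), a lifting problem against $\partial\Delta^m\subseteq\Delta^m$ transposes to a lifting problem between $\partial\Delta^n\star Q\subseteq\Delta^n\star Q$ and
\[
q:\Fun(\Delta^m,\Sp)\to\Fun(\partial\Delta^m,\Sp).
\]
Limits are pointwise, so the marked cone is a limit cone in both categories. Hence it is a $q$-limit \cite[4.3.1.5]{HTT}. The required lift exists by the definition of a $q$-limit.
\end{proof}

\begin{prob}\label{prob:theory}
Given a finite sketch $\DD$, to construct a computable sequence of elementary extensions $\DD=\DD_0\subseteq\DD_1\subseteq\cdots$ whose union $\TT$ is an $\infty$-category with finite limits, such that $\Mod(\DD)$ is equivalent to the $\infty$-category of functors $\TT\to\Sp$ preserving finite limits.
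\end{prob}

\begin{constr}[for Problem~\ref{prob:theory}]\label{constr:theory}
The possible attaching maps of elementary extensions of a finite sketch can be listed effectively. By dovetailing, we perform one extension at a time so that every attaching map available at some stage is used at a later stage. All attaching maps have finite domains. So every attaching map into the union $\TT$ is used at some point.

By (E1), $\TT$ is an $\infty$-category. By (E3), each marked cone is a final object among the cones on its diagram, so it is a limit cone. By (E2), there is a marked terminal object, and every cospan has a marked pullback. Hence $\TT$ has finite limits, and $\Mod(\TT)$ consists of the functors preserving them \cite[4.4.2.4 and 4.4.2.5]{HTT}. Finally, $\Mod(\TT)\to\Mod(\DD)$ is the limit of a tower of trivial fibrations by Lemma~\ref{lem:elementary}. \qed
\end{constr}

\begin{lem}\label{lem:sketch}
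For every signature $\Sigma$ there are a finite sketch $\DD$ and an equivalence $\Alg(\Sigma)\simeq\Mod(\DD)$ under which each sort is evaluation at a vertex.
\end{lem}

\begin{proof}
We use induction on $\Sigma$, starting with the empty sketch. Suppose that $\DD$ has been found, and let $\TT$ be as in Construction~\ref{constr:theory}. Evaluation at an object $v$ of $\TT$ is corepresented by the model $\Map_\TT(v,-)$. By the Yoneda lemma, the functor $\TT\to\Fun(\Mod(\TT),\Sp)$ sending $v$ to evaluation at $v$ is therefore fully faithful. It also preserves finite limits. So every context is given by a vertex of $\TT$, and every transformation of contexts is given by an edge.

That vertex or edge lies in some $\DD_k$, and $\Mod(\DD_k)\simeq\Mod(\DD)$. To add a sort, attach $\Delta^1$ to $\DD_k$ along its last vertex. To add a constructor, attach $\Ret$ along $\Delta^1$. The category of models of the resulting finite sketch is the pullback in Definition~\ref{def:sig}.
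\end{proof}

\begin{thm}\label{thm:upper}
Every signature has a HIT, and all of its sorts are computable.
\end{thm}

\begin{proof}
Take $\DD$ from Lemma~\ref{lem:sketch} and $\TT$ from Construction~\ref{constr:theory}, and let $1$ be a terminal object of $\TT$. For every model $\cA$, the space of morphisms $\Map_\TT(1,-)\to\cA$ is $\cA(1)$, which is contractible. So $\Map_\TT(1,-)$ is the HIT.

Its value at $v$ is the simplicial set whose $n$-simplices are those $(n+1)$-simplices of $\TT$ that have last vertex $v$ and whose opposite face is constant at $1$ \cite[1.2.2]{HTT}. This condition is decidable, and $\TT$ is a computable increasing union of finite simplicial sets. Hence Example~\ref{ex:sset} applies.
\end{proof}

\begin{rem}\label{rem:topos}
Models of $\DD$ make sense in any Grothendieck $\infty$-topos. The constant sheaf functor and its right adjoint both preserve finite limits, so they induce an adjunction on models. The initial model in the topos is thus the constant sheaf on the initial model in spaces. In particular, the equivalences between HITs that we prove below hold in every such topos.
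\end{rem}

\section{Resolving Spaces by Groupoids}\label{sec:kt}

For the converse of Theorem~\ref{thm:upper}, we have to specify cells of unbounded dimension with finitely many constructors. The Kan--Thurston theorem lets us store these cells in a groupoid, and a groupoid is determined by 2-dimensional data. We need a version that is effective and whose kernels are normally generated by copies of Higman's group $J$.

For a group $G$, define
\[
b(G)=\langle\, G\times G,\ J\mid a_0(1,g)a_0^{-1}=(g,g)\text{ for all }g\in G\,\rangle .
\]
This is an HNN extension of $G\times G$, amalgamated with $J$ along the infinite cyclic group generated by the stable letter. So $g\mapsto(g,1)$ embeds $G$ in $b(G)$. Let $\widehat G$ be the union of $G\subseteq b(G)\subseteq b(b(G))\subseteq\cdots$.

\begin{lem}\label{lem:hat}
The group $\widehat G$ is acyclic, and it is normally generated by the copies of $J$ added at the successive stages. A recursive presentation of $G$ extends effectively to one of $\widehat G$.
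\end{lem}

\begin{proof}
In $b(G)$ we have $(g,1)=[a_0,(1,g)]$. Applied at every stage, this identity gives the hypothesis of Proposition~\ref{prop:binate}. It also shows that each element lies in the normal closure of a copy of $J$. The last claim is clear from the definition of $b(G)$.
\end{proof}

We triangulate 2-complexes whose 2-cells are attached along non-empty edge paths by subdividing barycentrically three times. In particular, $Z$ is now a fixed finite simplicial complex.

\begin{prob}\label{prob:kt}
Given a c.e.\ simplicial complex $L$, to construct
\begin{itemize}
\item a c.e.\ simplicial complex $K$ of dimension at most 2;
\item a c.e.\ set $\mathcal Z$ of simplicial maps $Z\to K$;
\item an acyclic map $\|K\|_1\to L$ whose kernels are normally generated by the images of $\pi_1(Z)$ under the maps in $\mathcal Z$.
\end{itemize}
\end{prob}

\begin{construction_placeholder}
\end{construction_placeholder}
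\begin{constr}[for Problem~\ref{prob:kt}]\label{constr:kt}
By recursion on dimension, we define a CW complex $\kt\sigma$ for each simplex $\sigma$ of $L$. For a subcomplex $L'$, we write $\kt L'$ for the union of the $\kt\sigma$ with $\sigma\in L'$.

If $\sigma$ has dimension at most 1, then $\kt\sigma=\sigma$. Otherwise $\kt\partial\sigma$ is connected. Let $G$ be its fundamental group at the least vertex of $\sigma$. Attach loops and 2-cells to $\kt\partial\sigma$ for the new generators and relations of $\widehat G$. Then attach cells of dimension at least 3 to kill the higher homotopy groups. The result is $\kt\sigma\simeq B\widehat G$.

\emph{Effectivity.} If the 2-skeleton of $\kt\partial\sigma$ is c.e., then $G$ has a recursive presentation whose generators are the edge loops and whose relators are the null-homotopic words. By Lemma~\ref{lem:hat} and recursion, the 2-skeleton of $\kt\sigma$ is c.e., uniformly in $\sigma$. Let $K$ be the triangulated 2-skeleton of $\kt L$. Let $\mathcal Z$ consist of the inclusions of the presentation complexes of all added copies of $J$.

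\emph{The space $\kt L$ is a 1-type.} We show the following by induction on the number of simplices of a finite subcomplex $L'$: the space $\kt L'$ is a 1-type, and $\kt L''\to\kt L'$ is injective on fundamental groups for each subcomplex $L''\subseteq L'$. If $L''\neq L'$, choose a maximal simplex $\sigma$ of $L'$ outside $L''$, and remove it to get $L_0$. Then $\kt L'$ is the pushout of
\[
\kt L_0\leftarrow\kt\partial\sigma\to\kt\sigma .
\]
These are 1-types, and both maps are injective on fundamental groups, by induction and by construction. Since $L''\subseteq L_0$, Proposition~\ref{prop:whitehead} proves the claim. By compactness $\kt L$ is a 1-type, so $\kt L\simeq\|K\|_1$.

\emph{The acyclic map.} Simplices are contractible, so the identity on the 1-skeleton of $L$ extends to a map $\kt L\to L$ that sends each $\kt\sigma$ into $\sigma$. A local system on $L$ is constant on $\sigma$, and $\kt\sigma$ is acyclic. By the Mayer--Vietoris sequence and induction, $\kt L'\to L'$ is acyclic for all finite $L'$. Hence so is $\kt L\to L$.

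\emph{The kernels.} Each copy of $J$ lies in some $\kt\sigma$, so it dies in $L$. Conversely, by Lemma~\ref{lem:hat}, killing these copies kills every $\pi_1(\kt\sigma)$. In particular it kills all added loops and the boundary of every triangle of $L$. What remains is the edge-path groupoid of $L$. \qed
\end{constr}

\begin{cor}\label{cor:cones}
Let $D\to\mathcal Z$ be a surjection of sets. Then $L$ is equivalent to the pushout of $D\leftarrow D\times Z\to\|K\|_1$.
\end{cor}

\begin{proof}
Since $Z$ is acyclic, the map from $\|K\|_1$ to the pushout is acyclic by excision. By the Van Kampen theorem, it has the same kernels as $\|K\|_1\to L$. Now use Proposition~\ref{prop:acyclic}(2).
\end{proof}

\section{Eliminating Recursion}\label{sec:elim}

It remains to describe the c.e.\ data of Construction~\ref{constr:kt} by contexts. For this we use the identity types of one finite complex.

Let $M$ be the Heisenberg manifold. It is a finite 3-dimensional complex and a 1-type. Its fundamental group is generated by elements $x$ and $y$, subject to $w=[x,y]$ being central. Apply Construction~\ref{constr:cell} to the empty signature and the constant functor $M$. We get a signature $\Sigma_M$ whose HIT is $M$. Every algebra for $\Sigma_M$ has a base point and loops $x$ and $y$, naturally in the algebra.

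Hence each finite system of group equations with constants $x$ and $y$ defines a context of $\Sigma_M$, namely a fiber of a map between powers of the loop space. Its value at the HIT is the set of solutions in $\pi_1(M)$. Let $I$ be the context defined by $[g,x]=[g,y]=1$. Its value at the HIT is the center $\{w^n\}$, which we identify with $\ZZ$.

\begin{lem}\label{lem:dioph}
For every c.e.\ set $W\subseteq\ZZ^k$ there is a transformation of contexts $E\to I^k$ whose value at the HIT is a map of sets with image $W$.
\end{lem}

\begin{proof}
The set $W$ is a projection of the set of integer solutions of a polynomial equation \cite{Mat}. With extra variables, this equation becomes a finite system of equations of the forms $l=1$, $l=m+n$, and $l=mn$. The first two forms are the group equations $w^l=w$ and $w^l=w^mw^n$. For the third, we use
\[
[x^iy^jw^s,\ x^{i'}y^{j'}w^{s'}]=w^{ij'-i'j}.
\]
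It shows that $l=mn$ holds if and only if there are $g,h\in\pi_1(M)$ with
\[
[g,x]=1,\quad [h,y]=1,\quad [g,y]=w^m,\quad [x,h]=w^n,\quad [g,h]=w^l .
\]
Let $E$ be the context of solutions of the resulting system, where the variables for integers range over $I$.
\end{proof}

We have no control over the number of solutions above an element of $W$. This does no harm below: the groupoid quotient removes duplicate edges and triangles, and Corollary~\ref{cor:cones} allows duplicate cones.

\begin{thm}\label{thm:main}
The following are equivalent for a space $X$.
\begin{enumerate}
\item $X$ is a finitary HIT.
\item $X$ is computable.
\item $X$ is the last sort of the HIT for a signature with three sorts, in which every constructor is non-recursive except for the truncation constructor of the second sort.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by Theorem~\ref{thm:upper}. Assume (2). The empty space is a sort without constructors, so suppose that $X$ is a non-empty c.e.\ complex. Take $K$ and $\mathcal Z$ from Construction~\ref{constr:kt}. After attaching an infinite ray to $K$ and renumbering computably, we may assume that the vertex set of $K$ is $\ZZ$.

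Number the vertices of $Z$ from $1$ to $n$, so that $\mathcal Z$ becomes a c.e.\ subset of $\ZZ^n$. Lemma~\ref{lem:dioph} gives contexts $E_1\to I^2$, $E_2\to I^3$, and $E_Z\to I^n$ whose images at the HIT are
\[
\{(a,b)\mid\{a,b\}\in K\},\qquad\{(a,b,c)\mid\{a,b,c\}\in K\},\qquad\mathcal Z .
\]
Repeated entries are allowed in the first two sets. We write $E_1(a,b)$ and $E_2(a,b,c)$ for the fibers. Extend $\Sigma_M$ as follows.
\[
\begin{array}{l}
\texttt{Inductive } B :=\\
\mid\con{pt}:I\to B\\
\mid\con{edge}:\prod(a,b:I),\ E_1(a,b)\to\con{pt}(a)=\con{pt}(b)\\
\mid\con{tri}:\prod(a,b,c:I)(e:E_1(a,b))(e':E_1(b,c))(e'':E_1(a,c)),\\
\qquad\qquad E_2(a,b,c)\to\con{edge}(e)\bullet\con{edge}(e')=\con{edge}(e'')\\
\mid\con{trunc}:\prod(u,v:B)(p,q:u=v)(r,s:p=q),\ r=s
\end{array}
\]
The first three constructors describe a cellular functor with cells of dimensions 0, 1, and 2. By Lemma~\ref{lem:cell}, the sort $B$ of the HIT is the groupoid quotient of the groupoid presented by these cells.

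Taking $a=b=c$ and $e=e'=e''$ in $\con{tri}$ shows that every edge from $a$ to $a$ is the identity. Taking $a=b$ then shows that parallel edges are equal. The remaining relations are those of the edge-path groupoid of $K$. Hence $B\simeq\|K\|_1$.

Next, let $D$ be the context whose elements consist of
\begin{itemize}
\item a tuple $(a_1,\dots,a_n)$ in $I^n$ with an element of $E_Z$ above it;
\item an element of $E_1(a_i,a_j)$ for each edge $i<j$ of $Z$;
\item an element of $E_2(a_i,a_j,a_k)$ for each triangle $i<j<k$ of $Z$.
\end{itemize}
This is a finite limit because $Z$ is finite. The constructors $\con{pt}$, $\con{edge}$, and $\con{tri}$ give a natural map $\zeta:D\times Z\to B$. We add one more sort.
\[
\begin{array}{l}
\texttt{Inductive } X' :=\\
\mid\con{inc}:B\to X'\\
\mid\con{hub}:D\to X'\\
\mid\con{spoke}:\prod(d:D)(z:Z),\ \con{inc}(\zeta(d,z))=\con{hub}(d)
\end{array}
\]
These constructors describe the cellular functor obtained from $B$ by attaching $D\times\mathrm{Cone}(Z)$ along $\zeta$. By Lemma~\ref{lem:cell}, the sort $X'$ of the HIT is the pushout of $D\leftarrow D\times Z\to B$. At the HIT, $D$ is a set that surjects onto $\mathcal Z$, and $\zeta(d,-)$ is the corresponding map $Z\to\|K\|_1$. So $X'\simeq X$ by Corollary~\ref{cor:cones}.
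\end{proof}

\begin{rem}
The constructor $\con{spoke}$ can be written as one ordinary constructor for each simplex of $Z$. The normal form then mentions no external types, has no dependent sorts, and has no constructors of dimension above 3. So dependent sorts and constructors of higher dimension define no further spaces.
\end{rem}

\section{Finitely Presented Groups}\label{sec:fp}

The groupoid in Theorem~\ref{thm:main} has infinitely many generators and relations. In this section, we make both finite. We say that a space \emph{has a finite 2-skeleton} if it is equivalent to a CW complex with finitely many cells of dimension at most 2. That complex need not be effectively given.

\begin{thm}\label{thm:fp}
The following are equivalent for a connected space $X$.
\begin{enumerate}
\item $X$ is a finitary HIT with a finite 2-skeleton.
\item $X$ is computable and has a finite 2-skeleton.
\item $\pi_1(X)$ is finitely presented, and there is an acyclic map $B\Gamma\to X$ with $\Gamma$ a finitely presented group.
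\item $X$ is obtained from $B\Gamma$, for a finitely presented group $\Gamma$, by attaching finitely many 2-cells and 3-cells.
\end{enumerate}
\end{thm}

The main work is the implication from (2) to (3). Starting from Construction~\ref{constr:kt}, we modify the group twice, once for the generators and once for the relations. Both modifications are instances of one lemma.

\subsection{Amalgamation}

\begin{lem}\label{lem:amalgam}
Let $f:BG\to X$ be acyclic. Suppose that we have homomorphisms
\[
\psi:H\to G,\qquad\rho:H\to P,\qquad\iota:H\to U
\]
such that $B\rho$ is acyclic, $\psi(\ker\rho)$ lies in the kernel of $f$, $\iota$ is injective, and $U$ is acyclic. Let
\[
\Gamma=(G\times U)*_H(P\times U)
\]
be the amalgam along $(\psi,\iota)$ and $(\rho,\iota)$. Then $f$ extends to an acyclic map $B\Gamma\to X$ whose kernel contains both copies of $U$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:acyclic}(2), there is a map $g:BP\to X$ with $g\circ B\rho\simeq f\circ B\psi$. Both homomorphisms out of $H$ in the amalgam are injective. So $B\Gamma$ is the pushout of
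\[
B(G\times U)\leftarrow BH\to B(P\times U)
\]
by Proposition~\ref{prop:whitehead}. The maps $f$ and $g$, composed with the projections, therefore define a map $B\Gamma\to X$.

Fix a local system on $X$ and pull it back to all of these spaces. Both $B\rho$ and the projection $B(P\times U)\to BP$ are homology isomorphisms, so $BH\to B(P\times U)$ is one too. By excision, so is $B(G\times U)\to B\Gamma$. Since $B(G\times U)\to X$ is acyclic, the lemma follows.
\end{proof}

\subsection{Finitely Many Generators}

\begin{prop}\label{prop:fg}
Let $X$ be connected and computable, with $\pi=\pi_1(X)$ finitely generated. Then there are
\begin{itemize}
\item a finitely generated, recursively presented group $G$ with an acyclic map $BG\to X$;
\item a finitely presented acyclic group $A$ with a homomorphism $A\to G$ whose image normally generates the kernel of $G\to\pi$.
\end{itemize}
\end{prop}

\begin{proof}
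Take $K$ and $\mathcal Z$ from Construction~\ref{constr:kt}. The group $G_0=\pi_1(K)$ is recursively presented, and $BG_0\to X$ is acyclic. Let $N_0$ be its kernel. List the members of $\mathcal Z$ together with all edge paths that join them to the base point. Padding with trivial homomorphisms, we get a computable sequence of homomorphisms $J\to G_0$ whose images generate $N_0$. They combine to a homomorphism $\psi:H\to G_0$ with image $N_0$, where $H$ is the free product of countably many copies of $J$. The group $H$ is acyclic.

Let $U=J*J$, and let $t$ be one of the generators of the second factor. Embed $H$ in $U$ by a map $\iota$ that sends the $i$-th copy of $J$ to the conjugate of the first factor by $t^i$. Lemma~\ref{lem:amalgam} with $P=1$ gives an acyclic map $BG\to X$, where
\[
G=(G_0\times U)*_H U'
\]
and $U'$ is a second copy of $U$. This group is recursively presented, because $\psi$ and $\iota$ are computable.

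The amalgamation relations express each $\psi(h)$ in terms of $U$ and $U'$. Hence $G$ is generated by $U$, $U'$, and lifts to $G_0$ of finitely many generators of $\pi$. Killing $U$ and $U'$ leaves $G_0/N_0=\pi$. So we can take $A=U*U'$.
\end{proof}

\subsection{Finitely Many Relations}
From now on, $X$ is connected and computable and has a finite 2-skeleton. Then $\pi=\pi_1(X)$ is finitely presented. Fix $G$ and $A$ as in Proposition~\ref{prop:fg}. We first show that all but finitely many relations of $G$ can be taken to be commutation relations with $A$.

\begin{lem}\label{lem:commutators}
There are a finitely presented group $P$, a surjection $q:P\to G$, and a lift $\alpha:A\to P$ of $A\to G$ such that $R=\ker q$ is normally generated by the commutators $[r,\alpha(a)]$ with $r\in R$ and $a\in A$.
\end{lem}

\begin{proof}
Choose a surjection $\Phi\to G$ from a finitely generated free group. The kernel of $\Phi\to\pi$ is normally generated by finitely many words. In $G$, each of these words equals a product of conjugates of elements of $A$. Impose these finitely many equations on $\Phi*A$. This gives a finitely presented group $P$ with maps $q$ and $\alpha$.

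Let $N_P$ be the normal closure of $\alpha(A)$ in $P$. By construction $P/N_P=\pi$, and $N_P$ is perfect because $A$ is. Put $N=\ker(G\to\pi)$. We have an extension $1\to R\to N_P\to N\to1$, and its five-term sequence gives an exact sequence of $\ZZ\pi$-modules
\[
H_2(N_P)\to H_2(N)\to R/[R,N_P]\to H_1(N_P)=0 .
\]

We claim that the module $R/[R,N_P]$ is finitely generated. By Shapiro's lemma and acyclicity,
\[
H_*(N_P)=H_*(BP;\ZZ\pi),\qquad H_*(N)=H_*(BG;\ZZ\pi)=H_*(X;\ZZ\pi).
\]
Choose CW structures on $BP$ and $X$ with finite 2-skeleta. Let $C_*$ be the mapping cone of $C_*(BP;\ZZ\pi)\to C_*(X;\ZZ\pi)$. Its terms $C_0$, $C_1$, and $C_2$ are finitely generated free modules. Since $N_P$ and $N$ are perfect, we have $H_0(C_*)=H_1(C_*)=0$ and $H_2(C_*)\cong R/[R,N_P]$. The exact sequence $C_2\to C_1\to C_0\to0$ splits. So the 2-cycles form a direct summand of $C_2$, which proves the claim.

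Choose finitely many elements of $R$ that generate this module, and add them to the relators of $P$. For the new group we still have $P/N_P=\pi$, and now $R=[R,N_P]$. Modulo the normal closure of the commutators $[r,\alpha(a)]$, the normal subgroup $R$ commutes with $\alpha(A)$, and hence with all of $N_P$. So that normal closure is $[R,N_P]=R$.
\end{proof}

\begin{prob}\label{prob:fp}
To construct a finitely presented group $\Gamma$ with an acyclic map $B\Gamma\to X$.
\end{prob}

\begin{constr}[for Problem~\ref{prob:fp}]\label{constr:fp}
Take $P$, $q$, $\alpha$, and $R$ from Lemma~\ref{lem:commutators}, and define
\[
H=P*_R(R\times A)=\langle\,P*A\mid[r,a]=1\text{ for }r\in R,\ a\in A\,\rangle .
\]
Here $A$ is a new free factor, which is not identified with $\alpha(A)$. The group $H$ is finitely generated. It is recursively presented, because the set of words of $P$ that are trivial in $G$ is c.e. By Proposition~\ref{prop:embed}, there is an embedding $\iota:H\to U$ into a finitely presented acyclic group.

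Let $\rho:H\to P$ be the identity on $P$ and trivial on $A$. Let $\psi:H\to G$ be $q$ on $P$ and $q\alpha$ on $A$. This is well defined since $q(R)=1$. The kernel of $\rho$ is the normal closure of $A$, so $\psi$ maps it into $\ker(G\to\pi)$.

We check that $B\rho$ is acyclic. By Proposition~\ref{prop:whitehead}, $BH$ is the pushout of $BP\leftarrow BR\to BR\times BA$. Fix a local system on $BP$ and pull it back along $B\rho$. Since $A$ is acyclic, $BR\to BR\times BA$ is a homology isomorphism. By excision, so is $BP\to BH$, and hence so is its retraction $B\rho$.

Lemma~\ref{lem:amalgam} now gives an acyclic map $B\Gamma\to X$, where
\[
\Gamma=(G\times U)*_H(P\times U).
\]

It remains to present $\Gamma$ finitely. Regard $\rho$ and $\iota$ as homomorphisms on $P*A$. Let $\tilde\psi:P*A\to P$ be the identity on $P$ and $\alpha$ on $A$. Let $\Gamma_1$ be the quotient of the free product $(P\times U)*(P\times U)$ by the relations
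\begin{equation}\label{eq:rope}
(\tilde\psi(h),\iota(h))_{\mathrm{left}}=(\rho(h),\iota(h))_{\mathrm{right}},
\end{equation}
where $h$ runs through a finite generating set of $P*A$, and the subscripts name the two free factors. The group $\Gamma_1$ is finitely presented, and $\Gamma$ is obtained from it by killing $R\times1$ in the left factor.

Both sides of \eqref{eq:rope} are homomorphisms in $h$, so the equation holds in $\Gamma_1$ for all $h\in P*A$. Take $h=[r,a]$ with $r\in R$ and $a\in A$. Then $\iota(h)=1$ and $\rho(h)=1$, so
\[
([r,\alpha(a)],1)_{\mathrm{left}}=1 .
\]
By Lemma~\ref{lem:commutators}, these elements normally generate $R\times 1$. So $R\times1$ is already trivial in $\Gamma_1$, and $\Gamma\cong\Gamma_1$. \qed
\end{constr}

\begin{proof}[Proof of Theorem~\ref{thm:fp}]
Theorem~\ref{thm:upper} shows that (1) implies (2), and Construction~\ref{constr:fp} shows that (2) implies (3).

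Assume (3). The kernel of a surjection from a finitely generated group to a finitely presented group is normally generated by finitely many elements. So (4) follows from Proposition~\ref{prop:acyclic}(3).

Assume (4). The space $B\Gamma$ is the 1-truncation of a finite complex. Two applications of Construction~\ref{constr:cell} and Lemma~\ref{lem:cell} show that $X$ is a finitary HIT. It has a finite 2-skeleton because $B\Gamma$ does.
\end{proof}

\section{Additional Examples}\label{sec:examples}

\begin{exa}
A simply connected space with finitely generated $\pi_2$ has a finite 2-skeleton. So every finitary HIT of this kind is a plus construction on a finitely presented group. This includes $\mathbb{C}P^\infty$ and, for all $n\geq2$, the $n$-truncation $K(\ZZ,n)$ of the $n$-sphere. It also includes the triple suspension of an arbitrary finitary HIT.
\end{exa}

\begin{exa}
The space $BO$ is the colimit of the Grassmannians of $k$-planes in $\mathbb{R}^{2k}$. As sets of projection matrices, these are compact real algebraic sets defined over $\mathbb{Q}$, so an algorithm can triangulate them \cite{BPR}. Simplicial approximations to the inclusions can be found by search, since the star condition is a sentence in the decidable theory of real closed fields. By Example~\ref{ex:telescope}, $BO$ is computable. The same argument applies to $BU$. Both spaces have finitely many cells in each dimension. Hence each is the groupoid quotient of a finitely presented group with finitely many cells attached.
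\end{exa}

\begin{exa}
There is a single signature such that every connected finitary HIT is a component of one of its sorts. Indeed, the c.e.\ simplicial complexes can be enumerated uniformly, by closing each c.e.\ set of finite sets under faces. Their disjoint union is again c.e., and Theorem~\ref{thm:main} applies to it.
\end{exa}

\section{Realizing Fundamental Groups and Homology Groups}\label{sec:homology}

Veltri and Van der Weide used their construction to calculate the fundamental groups of particular HITs. Our theorems determine which invariants occur at all.

\begin{cor}
A group is a fundamental group of a finitary HIT if and only if it is recursively presented.
\end{cor}

\begin{proof}
The edge-path group of a c.e.\ complex at a vertex is recursively presented. Conversely, the triangulated complex of a recursive presentation is c.e. Now apply Theorem~\ref{thm:main}.
\end{proof}

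A sequence of abelian groups $(A_n)_{n\geq1}$ is \emph{recursively presented} if a single algorithm enumerates, given $n$, generators and relations for $A_n$.

\begin{cor}\label{cor:homology}
Let $(A_n)_{n\ge1}$ be a sequence of abelian groups. There is a finitely presented group $\Gamma$ with $H_n(\Gamma;\ZZ)\cong A_n$ for all $n\geq 1$ if and only if the sequence is recursively presented and $A_1$ and $A_2$ are finitely generated.
\end{cor}

\begin{proof}
Necessity is due to Baumslag, Dyer, and Miller \cite{BDM}. For sufficiency, choose a finite connected complex $X_0$ whose reduced homology is $A_1$ in degree 1, $A_2$ in degree 2, and zero elsewhere. A wedge of spheres and of cofibers of degree maps will do.

Let $n\ge3$. Finite parts of the presentation of $A_n$ express it as the colimit of a computable sequence of finitely presented abelian groups $A_{n,k}$. Using the Smith normal form, compute a finite, simply connected simplicial complex $L_{n,k}$ whose only non-zero reduced homology group is $A_{n,k}$ in degree $n$. Every homomorphism between the homology groups of such Moore spaces is induced by a map. So we can find, by search, a simplicial map from a subdivision of $L_{n,k}$ to $L_{n,k+1}$ that induces $A_{n,k}\to A_{n,k+1}$.

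By Example~\ref{ex:telescope}, the colimit $L_n$ is computable, uniformly in $n$. It is 2-connected, and its reduced homology is $A_n$ in degree $n$. Hence $X=X_0\vee\bigvee_{n\ge3}L_n$ is computable, has a finite 2-skeleton, and has the prescribed homology. Theorem~\ref{thm:fp} gives a finitely presented group with the same homology.
\end{proof}

\section{Conclusion and Further Work}\label{sec:conclusion}

Finitary higher inductive types without parameters define exactly the computable homotopy types. Their recursive constructors can always be replaced by one groupoid quotient. For connected types with a finite 2-skeleton, the groupoid can be taken to be a finitely presented group.

Several questions remain. First, a signature with a type parameter defines a functor on spaces, and we do not know which functors arise in this way. Our method encodes a triangulation, and a type parameter does not come with one. Second, we do not know whether the equivalence between a HIT and a normal form as in Theorem~\ref{thm:main} can always be proved inside homotopy type theory. Third, we have not shown that the truncation constructor in that normal form is necessary. Finally, one can ask whether a connected computable space with a finite $n$-skeleton is a plus construction on a group of type $F_n$. Proposition~\ref{prop:fg} and Theorem~\ref{thm:fp} are the cases $n=1$ and $n=2$.

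\end{document}
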